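\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Optimal stability for the volume of random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ellipsoids minimise the $L_p$-mean of the relative volume of a random polytope in a convex body in $\R^d$. We prove stability with exponent $(d+3)/2$ for the Banach--Mazur distance and exponent $2$ for the symmetric difference, for all convex bodies and any number of points, uniformly in $0<p\leq\infty$. Both exponents are optimal for every finite $p$. We also show that simplices are strict local maximisers in every dimension, with optimal stability exponent $d$.
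\end{abstract}

\maketitle

\section{Introduction and history}

Suppose that random polytopes in a convex body are, on average, almost as small as they can be. How close must the body be to an ellipsoid? We determine the exact order of the answer, and we study the corresponding question at the other extreme.

Throughout, $d\geq2$, $B$ is the unit ball of $\R^d$, $\kappa_d$ is its volume, and $T$ is a regular $d$-simplex of volume one centred at the origin $o$. We write $V$ for volume, $[x_1,\dots,x_n]$ for the convex hull, and $K^n$ for the Cartesian power of $K$.

\begin{defi}
For a convex body $K\subset\R^d$, $n\geq d+1$, $z\in\R^d$ and $0<p<\infty$, put
\begin{align*}
\E^p_n(K)&=V(K)^{-n-p}\int_{K^n}V([x_1,\dots,x_n])^p\,dx,\\
\E^p_z(K)&=V(K)^{-d-p}\int_{K^d}V([z,x_1,\dots,x_d])^p\,dx.
\end{align*}
Let $M^p_n=(\E^p_n)^{1/p}$ and $M^p_z=(\E^p_z)^{1/p}$, and let $M^\infty_n$, $M^\infty_z$ be their limits as $p\to\infty$. The subscript $*$ indicates that $z$ is the centroid of $K$.
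\end{defi}

Thus $M_n^\infty(K)$ is the largest relative volume of a polytope in $K$ with at most $n$ vertices. All these quantities are unchanged when an invertible affine map is applied to $K$ and $z$.

We first recall what is known. Section~\ref{results} states the new results, Sections~\ref{transport}--\ref{maximum} prove them, and Section~\ref{petty} gives two applications.

\bigskip
\noindent{\bf 1.1.} {\em Minimisers.} The basic inequalities go back to \cite{Bla,Bus,Gro}; see also \cite[Theorem~1]{AB}.

\begin{theorem}[Blaschke, Busemann, Groemer]\label{classical}
If $1\leq p<\infty$, then $\E^p_n(K)\geq\E^p_n(B)$ and $\E^p_z(K)\geq\E^p_o(B)$. Equality holds only for ellipsoids, which in the second case must be centred at $z$.
\end{theorem}

The inequalities also hold in distribution; see Paouris and Pivovarov \cite{PP} and the references there. That is, if $\zeta_K$ is the relative volume of the random polytope in either model (with $z=o$ for the ball), then
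\begin{equation}\label{dominance}
\mathbb P(\zeta_K>r)\geq\mathbb P(\zeta_B>r)\quad\text{for all }r>0.
\end{equation}
The endpoint $M^\infty_n(K)\geq M^\infty_n(B)$ is due to Sas \cite{Sas} for $d=2$, together with its equality case, and to Macbeath \cite{Mac} in general.

\bigskip
\noindent{\bf 1.2.} {\em Maximisers.} Here the central problem is the following.

\begin{conj}[Simplex conjecture]\label{simplexconj}
For $1\leq p<\infty$, the maximisers of $\E^p_n$ and of $\E^p_*$ are exactly the simplices.
\end{conj}

This is known in the plane, by work of Blaschke, Dalla and Larman, Giannopoulos, and Campi, Colesanti and Gronchi; see \cite[Theorems~2 and~3]{AB}. The isotropic constant satisfies
\[
L_K^{2d}=d!\,\E^2_*(K)=\frac{d!}{d+1}\,\E^2_{d+1}(K),
\]
so the conjecture contains the strong slicing conjecture. A proof of the latter, including uniqueness of the maximiser, is given in a recent preprint of OpenAI \cite{OAI}. Necessary conditions for maximisers were obtained by variational arguments in \cite{CCG,Rad,Kip}.

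\bigskip
\noindent{\bf 1.3.} {\em Stability.} The Banach--Mazur distance $\delta_{\rm BM}(K,L)$ is the least $\lambda\geq1$ such that an affine image of $K$ contains $L$ and lies in a translate of $\lambda L$. Put $\delta(K)=\delta_{\rm BM}(K,B)-1$. Ambrus and B\"or\"oczky \cite{AB} proved that, for $p\geq1$,
\begin{equation}\label{ABbound}
\E^p(K)\geq\bigl(1+\gamma^p\delta(K)^{d+3}\bigr)\E^p(B),
\end{equation}
where $\E^p$ is $\E^p_{d+1}$ or $\E^p_*$, and $\gamma>0$ depends on $d$. Earlier exponents were of order $d^2$. For centrally symmetric bodies they obtained the exponent $(d+3)/2$, and they gave an example excluding exponents below $(d+1)/2$. For the same two functionals in the plane, they proved stability of the maximum with the optimal exponent $2$.

The case of $\E^1_o$ is equivalent to the Busemann--Petty centroid inequality. Its stability was studied further by Ivaki \cite{Iva} in the plane, and by Nguyen \cite{Ngu} and Mar\'in Sola \cite{MS}, whose estimates come from B\"or\"oczky's work \cite{Bor} on the Petty projection inequality. To our knowledge, the exponents of \cite{AB} have not been improved.

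\section{Main results}\label{results}

Let $\alpha(K)$ be the minimum of $V(K\triangle E)/V(K)$ over the ellipsoids $E$ with $V(E)=V(K)$, and put
\[
\omega(K)=\max\bigl\{\delta(K)^{(d+3)/2},\ \alpha(K)^2\bigr\}.
\]

\begin{theorem}\label{main}
For $d\geq2$ and $n\geq d+1$ there are constants $c_{d,n},c_d>0$ such that for every convex body $K\subset\R^d$, every $z\in K$ and every $0<p\leq\infty$,
\begin{align*}
M^p_n(K)&\geq(1+c_{d,n}\,\omega(K))\,M^p_n(B),\\
M^p_z(K)&\geq(1+c_d\,\omega(K))\,M^p_o(B).
\end{align*}
For each finite $p$, neither exponent in $\omega(K)$ can be lowered, for $M^p_n$ or for $M^p_*$, even among centrally symmetric bodies.
\end{theorem}

In particular, the factor $1+\gamma^p\delta^{d+3}$ in \eqref{ABbound} can be replaced by $(1+c_d\delta^{(d+3)/2})^p$. Since the constants do not depend on $p$, the theorem includes a stability version of Macbeath's inequality.

\begin{coro}
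For all $d\geq2$ and $n\geq d+1$, the ellipsoids are the only minimisers of $M^\infty_n$.
\end{coro}

We know of no earlier proof of this for general $d$ and $n$. Our second theorem establishes the local form of Conjecture~\ref{simplexconj}.

\begin{theorem}\label{mainmax}
Let $d\geq2$, $n\geq d+1$ and $0<p<\infty$, and let $\E^p$ be $\E^p_n$ or $\E^p_*$. There are $c,\delta_1>0$, depending on $d,n,p$, such that if $\delta_{\rm BM}(K,T)=1+\delta$ with $\delta\leq\delta_1$, then
\begin{equation}\label{maxbound}
\E^p(K)\leq(1-c\,\delta^d)\,\E^p(T).
\end{equation}
The exponent $d$ is optimal. If the simplices are the only maximisers of $\E^p$, then \eqref{maxbound} holds for all convex bodies.
\end{theorem}

Thus \eqref{maxbound} holds for all planar convex bodies, for every $n\geq3$ and $p\geq1$. Granting the theorem of \cite{OAI}, which we use nowhere else, it holds for all convex bodies in every dimension for $\E^2_*$ and $\E^2_{d+1}$; equivalently, $L_K\leq(1-c_d\delta^d)L_T$.

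We do not prove Conjecture~\ref{simplexconj} itself. We also leave open the best exponents for $p=\infty$, and the rate at which $c_{d,n}$ must tend to zero as $n\to\infty$.

To prove Theorem~\ref{main}, we map $B$ onto $K$ by a volume preserving homogeneous map. We then show that this map increases the determinant of a randomly rotated non-degenerate $d$-tuple, on average. Averaging over rotated copies of a polygon is the idea of Sas \cite{Sas}, and the map is built by Moser's method \cite{Mos}. Expanding a nearly spherical body in harmonics follows Fuglede \cite{Fug}, and the reduction to such bodies is taken from \cite{AB}. Theorem~\ref{mainmax} rests on a quantitative form of Harris's correlation inequality.

\section{Transport maps and averaged determinants}\label{transport}

In this section, $a\ll b$ and $a=O(b)$ mean that $|a|\leq Cb$ with $C$ depending only on $d$. Let $\sigma$ be the uniform probability measure on $S=\partial B$, and let $\|\cdot\|$ be the norm of $L_2(\sigma)$. The component of degree $k$ in the spherical harmonic expansion of a function $f$ is denoted by $f_k$.

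We say that $K$ is in {\em normal position} if $V(K)=\kappa_d$, its centroid is $o$, and $\int_Kx\otimes x\,dx$ is a multiple of the identity. Every convex body has such an affine image, unique up to orthogonal maps. If $\rho$ is the radial function of $K$, we write
\[
f=\rho^d-1,\qquad \eps=\|f\|_\infty .
\]

\begin{lemma}\label{position}
Let $K$ be in normal position, with $\delta(K)$ sufficiently small. Then $\delta(K)\ll\eps\ll\delta(K)$, the functions $\rho$ and $f$ are $O(\sqrt\eps)$-Lipschitz, and
\[
f_0=0,\qquad\|f_1\|+\|f_2\|\ll\|f\|^2,\qquad\omega(K)\ll\|f\|^2 .
\]
\end{lemma}

\begin{proof}
Write $\delta=\delta(K)$. Some affine image of $K$ lies between $B$ and $(1+2\delta)B$. Its moments of order at most two differ from those of $B$ by $O(\delta)$, so an affine map within $O(\delta)$ of the identity puts it in normal position. Hence $\eps\ll\delta$, and $\delta\ll\eps$ is clear.

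Where $\rho$ is differentiable, the tangent hyperplane of $K$ is at distance $\rho^2(\rho^2+|\nabla\rho|^2)^{-1/2}$ from $o$. This distance is at least $\min\rho$, so $|\nabla\rho|\ll\sqrt\eps$. It follows that $|f|\geq\eps/2$ on a cap of radius $\gg\sqrt\eps$, whence $\|f\|^2\gg\eps^{(d+3)/2}$. Also, $\alpha(K)\leq\int|f|\,d\sigma\leq\|f\|$.

The volume condition says that $f_0=0$. The other two conditions say that $(1+f)^{1+k/d}$ is orthogonal to the harmonics of degree $k$, for $k=1,2$. Taylor's formula then gives $\|f_k\|\ll\|f\|^2$.
\end{proof}

For the rest of the section, $K$ is as in Lemma~\ref{position} and $\rho$ is smooth. Put
\[
u=\frac fd,\qquad\Lambda_k=k(k+d-2),\qquad\tau_k=\frac d{\Lambda_k},\qquad\psi=\sum_{k\geq1}\tau_ku_k,
\]
so that $-\Delta\psi=f$ on $S$. The vector field $Y(\xi)=u(\xi)\xi+\nabla\psi(\xi)$ satisfies
\begin{equation}\label{normY}
\|Y\|^2=\sum_{k\geq1}(1+d\tau_k)\|u_k\|^2\ll\|f\|^2.
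\end{equation}

\begin{lemma}\label{map}
There is a continuous, positively homogeneous map $\Psi:B\to K$ that takes the Lebesgue measure on $B$ to that on $K$, and for which $X(\xi)=\Psi\xi-\xi$, $\xi\in S$, satisfies $\|X\|_\infty\ll\eps$, $\|X-Y\|\ll\sqrt\eps\,\|f\|$ and
\begin{equation}\label{linear}
2\int\la X(\xi),\xi\ra\,d\sigma=\sum_{k\geq1}(d+1-d\tau_k)\|u_k\|^2+O(\sqrt\eps\,\|f\|^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta_s$, $0\leq s\leq1$, be the flow on $S$ of the time-dependent field $Z_s=\nabla\psi/(1+sf)$. Since
\[
\partial_s(1+sf)+\operatorname{div}((1+sf)Z_s)=0,
\]
the map $\Theta_s$ takes $\sigma$ to $(1+sf)\sigma$. In particular, composition with $\Theta_s$ changes $L_2$-norms by a bounded factor. Put $\Theta=\Theta_1$ and
\[
\Psi(r\xi)=r\rho(\Theta\xi)\,\Theta\xi .
\]
As $\Theta$ takes $\sigma$ to $\rho^d\sigma$, polar coordinates show that $\Psi$ preserves measure.

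Standard estimates for the Poisson equation give $\|\nabla\psi\|_\infty\ll\eps$ and $\|\psi\|_{H^2}\ll\|f\|$. Integrating along the flow, we obtain $\|\Theta-{\rm id}\|_\infty\ll\eps$, $\|\Theta-{\rm id}\|\ll\|f\|$, and
\[
\|\nabla\psi\circ\Theta_s-\nabla\psi\|\ll\|\psi\|_{H^2}\sup_r\|Z_r\|_\infty\ll\eps\|f\|.
\]
Since $\Theta-{\rm id}=\int_0^1Z_s\circ\Theta_s\,ds$, it follows that $\|\Theta-{\rm id}-\nabla\psi\|\ll\eps\|f\|$. Now
\[
X-Y=(\rho\circ\Theta-\rho)\Theta+(\rho-1)(\Theta-{\rm id})+(\rho-1-u)\,{\rm id}+(\Theta-{\rm id}-\nabla\psi).
\]
The first term has norm $O(\sqrt\eps\|f\|)$ by the Lipschitz bound on $\rho$, and the others have norm $O(\eps\|f\|)$. The bound on $\|X\|_\infty$ is immediate. Finally, $2\la X,\xi\ra=|\Psi\xi|^2-1-|X|^2$ and
\[
\int|\Psi\xi|^2d\sigma=\int(1+f)^{1+2/d}d\sigma=1+(d+2)\|u\|^2+O(\eps\|f\|^2).
\]
Together with \eqref{normY}, this gives \eqref{linear}.
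\end{proof}

Let $P_k$ be the Legendre polynomial of dimension $d$ and degree $k$, with $P_k(1)=1$, and put $R_k(\theta)=P_k(\cos\theta)$. We recall (see \cite[\S\S4.7, 4.9]{Sze}) that
\begin{equation}\label{legendre}
R_k''+(d-2)\cot\theta\,R_k'+\Lambda_kR_k=0,\qquad R_k(\theta)=\sum_{j=0}^kw_j\cos j\theta,
\end{equation}
with coefficients $w_j\geq0$. The second variation of the determinant will be governed by the functions
\[
G_k(\theta)=R_k-\tau_k^2R_k''+2\tau_k\cot\theta\,R_k'+\frac{d+1-d\tau_k}{d-1},\qquad0<\theta<\pi.
\]

\begin{lemma}\label{gap}
We have $|G_k|\ll1$ for $k\geq1$, and $G_k(\theta)\geq\dfrac{\sin^2\theta}{8(d-1)}$ for $k\geq3$.
\end{lemma}

\begin{proof}
We drop the index $k$. Letting $\theta\to0$ in \eqref{legendre} shows that the numbers $v_j=(d-1)j^2w_j/\Lambda$ have sum one. Put
\begin{align*}
a&=-\frac{d-1}{\Lambda}\cot\theta\,R'=\sum_{j\geq1}v_j\frac{\sin j\theta}{j}\cot\theta,\\
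b&=-\frac{d-1}{\Lambda}R''=\sum_{j\geq1}v_j\cos j\theta .
\end{align*}
Then $|a|\leq|\cos\theta|$ and $|b|\leq1$. The differential equation reads $(d-1)R=b+(d-2)a$, and therefore
\begin{equation}\label{Gab}
(d-1)G=(d+2)(1-a)-(1+d\tau)(1-b).
\end{equation}
This proves the first assertion. As $1-a\geq\frac12\sin^2\theta$, it remains to show that $(d-1)G\geq(1-a)/4$ for $k\geq3$.

We claim that $1-b\leq3(1-a)$. It suffices to prove
\[
3\,\frac{\sin j\theta}{j}\cot\theta\leq2+\cos j\theta\qquad(j\geq1).
\]
With $\phi=\min\{\theta,\pi-\theta\}$, $x=j\phi$ and $\lambda=\phi\cot\phi\in[0,1]$, this takes the form $\pm3\lambda\frac{\sin x}x\leq2\pm\cos x$, with the same sign on both sides. For the minus sign, the left side is at most $3/\pi<1$. For the plus sign, we use the Cusa--Huygens inequality $3\sin x\leq x(2+\cos x)$. It holds for all $x\geq0$, since $x-\frac{3\sin x}{2+\cos x}$ has derivative $\bigl(\frac{1-\cos x}{2+\cos x}\bigr)^2$. The claim follows.

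If $k\geq4$, then $d\tau\leq d^2/(4(d+2))$, and \eqref{Gab} gives
\[
(d-1)G\geq\frac{d^2+4d-8}{4(d+2)}(1-a)\geq\frac{1-a}4 .
\]
If $k=3$, then $P_3(t)=((d+2)t^3-3t)/(d-1)$. With $t=\cos\theta$ and $s=\frac{d+2}{d+1}(t+t^2)<3$, we find
\[
1-a=(1-t)(1+s),\qquad1-b=(1-t)(1+3s)\leq\tfrac52(1-a).
\]
Since $d\tau=d^2/(3(d+1))$, we obtain
\[
(d-1)G\geq\frac{d^2+3d-3}{6(d+1)}(1-a)\geq\frac{1-a}4.\qedhere
\]
\end{proof}

Let $dg$ be the Haar probability measure on the full orthogonal group $O(d)$, and put $\Psi_g=g^{-1}\circ\Psi\circ g$. The next estimate is the main step.

\begin{lemma}\label{det}
There are $c_1,C_1>0$, depending only on $d$, such that if $x_1,\dots,x_d\in B$, $D=\det(x_1,\dots,x_d)\neq0$ and $z\in\R^d$, then
\begin{multline*}
\sgn D\int\det(\Psi_gx_1-g^{-1}z,\dots,\Psi_gx_d-g^{-1}z)\,dg\\
\geq|D|+\bigl(c_1|D|^3-C_1(\sqrt\eps+|z|)\bigr)\|f\|^2 .
\end{multline*}
\end{lemma}

\begin{proof}
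We may assume that $D>0$. First let $z=o$. By homogeneity, it is enough to treat unit vectors $x_i$. Put $X_i=g^{-1}X(gx_i)$ and $Y_i=g^{-1}Y(gx_i)$, and expand $\det(x_1+X_1,\dots,x_d+X_d)$ by multilinearity. Each $gx_i$ is distributed according to $\sigma$, and $\|X\|\ll\|f\|$. By the Cauchy--Schwarz inequality, the terms containing at least three of the $X_i$ contribute $O(\eps\|f\|^2)$. In the terms containing two, we may replace $X_i$ by $Y_i$ at the cost of $O(\sqrt\eps\|f\|^2)$.

The vector $\int X_i\,dg$ is fixed by the stabiliser of $x_i$, so it equals $x_i\int\la X,\xi\ra\,d\sigma$. Hence the linear terms contribute $dD\int\la X,\xi\ra\,d\sigma$.

Consider the quadratic term belonging to $x_1,x_2$, and let $L$ be their linear span. The bivector $\int Y_1\wedge Y_2\,dg$ is fixed by the reflection in every hyperplane containing $L$, so it lies in $\bigwedge^2L$. We may therefore replace $Y_1,Y_2$ by their orthogonal projections to $L$. Identify $L$ with $\mathbb C$ so that $x_1=1$ and $x_2=e^{i\theta}$, $0<\theta<\pi$, and put $\hat u(s)=u(ge^{is})$, $\hat\psi(s)=\psi(ge^{is})$. The projections are $\hat u(0)+i\hat\psi'(0)$ and $e^{i\theta}(\hat u(\theta)+i\hat\psi'(\theta))$. Their exterior product is $x_1\wedge x_2$ multiplied by
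\[
\hat u(0)\hat u(\theta)+\hat\psi'(0)\hat\psi'(\theta)+\cot\theta\,\bigl(\hat u(0)\hat\psi'(\theta)-\hat\psi'(0)\hat u(\theta)\bigr).
\]
By the Funk--Hecke formula, $\int u_k(ge^{is})u_l(ge^{it})\,dg$ equals $\|u_k\|^2R_k(t-s)$ if $k=l$, and zero otherwise. Differentiating in $s$ and $t$, we see that the last display has average
\[
\sum_{k\geq1}\bigl(R_k-\tau_k^2R_k''+2\tau_k\cot\theta\,R_k'\bigr)\|u_k\|^2.
\]
Let $\theta_{ij}$ be the angle between $x_i$ and $x_j$. Using \eqref{linear}, and sharing the linear terms equally among the $\binom d2$ pairs, we obtain
\[
\int\det(\Psi_gx_1,\dots,\Psi_gx_d)\,dg=D+D\sum_{i<j}\sum_{k\geq1}G_k(\theta_{ij})\|u_k\|^2+O(\sqrt\eps\|f\|^2).
\]
By Lemma~\ref{position}, $\|u_1\|^2+\|u_2\|^2\ll\eps^2\|f\|^2$. Since $\sin\theta_{ij}\geq D$, Lemma~\ref{gap} gives the assertion for $z=o$.

For general $z$, each additional non-zero term of the expansion contains $g^{-1}z$ exactly once. The terms with no $X_i$ have average zero. So do those with one $X_i$: the bivector $\int g^{-1}z\wedge X_i\,dg$ is fixed by the reflection in every hyperplane containing $o$ and $x_i$, and hence vanishes. The remaining terms contribute $O(|z|\,\|f\|^2)$.
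\end{proof}

\section{Optimal stability of the minimum inequalities}\label{minimum}

Constants may now depend on $n$ as well. We shall use the following fact, due to Rogers and Shephard \cite{RS}: if $v$ is a unit vector and $y_1,\dots,y_n\in v^\perp$, then
\begin{equation}\label{shadow}
t\mapsto V([y_1+t_1v,\dots,y_n+t_nv])\quad\text{is even and convex on }\R^n.
\end{equation}

For $x\in(\R^d)^n$, put $\V(x)=V([x_1,\dots,x_n])$. Let $U$ be the set of those $x$ for which $[x_1,\dots,x_n]$ is $d$-dimensional and each of its facets contains $x_i$ for exactly $d$ indices $i$. This set is open and has full measure. For $x\in U$, define the polynomial
\[
W_x(y)=\frac1{d!}\sum\det(y_{i_1},\dots,y_{i_d}).
\]
The sum runs over the facets $[x_{i_1},\dots,x_{i_d}]$, with vertices ordered according to the orientation of the boundary. Then $\V=W_x$ near $x$, and $W_x$ is locally constant as a function of $x$. The next two lemmas control the error caused by a change of combinatorial type.

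\begin{lemma}\label{semiconvex}
There is $C>0$ such that $\V(y)\geq W_x(y)-C|y-x|^2$ for all $x\in U\cap B^n$ and $y\in(2B)^n$.
\end{lemma}

\begin{proof}
There are finitely many polynomials $W_x$. Let $C$ bound the norms of their Hessians on $(3B)^n$. Let $\Sigma$ be the algebraic set on which some $d+1$ of the points are affinely dependent; its complement lies in $U$. Apart from a semialgebraic subset of codimension at least two in $(\R^d)^n$, the set $\Sigma$ is a smooth hypersurface. Hence a generic segment meets $\Sigma$ transversally, in finitely many smooth points.

Near such a point, $\V$ agrees with polynomials $W_-$ and $W_+$ on the two sides of $\Sigma$. These coincide on $\Sigma$, so $\nabla W_+-\nabla W_-=a\nu$ at the point, where $\nu$ is the unit normal pointing to the side of $W_+$. By \eqref{shadow}, $\V$ is convex in each of its $nd$ coordinates. One coordinate direction is transversal to $\Sigma$, so $a\geq0$. Thus the derivative of $\V$ along the segment can only jump upwards.

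It follows that $\V+\frac C2|\cdot|^2$ is convex on generic segments, and by continuity on all of $(2B)^n$. Therefore
\[
\V(y)\geq W_x(x)+\la\nabla W_x(x),y-x\ra-\tfrac C2|y-x|^2\geq W_x(y)-C|y-x|^2.\qedhere
\]
\end{proof}

For $1\leq p<\infty$, let $\mu_p$ be the probability measure on $B^n$ with density proportional to $\V^{p-1}$.

\begin{lemma}\label{tight}
For each $\eta>0$ there is a compact set $U_0\subset U\cap B^n$ with $\mu_p(U_0)\geq1-\eta$ for all $1\leq p<\infty$.
\end{lemma}

\begin{proof}
Every maximiser $x$ of $\V$ on $B^n$ lies in $U$. This is known (see \cite{HL}), and we include a short argument. Otherwise, the hyperplane $H$ of some facet contains a point, say $x_1$, such that $P=[x_2,\dots,x_n]$ is $d$-dimensional and still has a facet in $H$. Summing over the facets $F$ of $P$, with outer unit normals $\nu_F$ and support numbers $h_F$, we have
\[
V([y,P])=V(P)+\frac1d\sum_FV_{d-1}(F)\,(\la y,\nu_F\ra-h_F)_+ .
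\]
This convex function of $y$ is not constant on $B$, and its maximum on $B$ is attained at $x_1$. Hence $x_1\in S$, and all subgradients at $x_1$ are multiples of $x_1$. Two of them differ by a non-zero normal vector of $H$. So $H$ is tangent to $B$, which is absurd.

Consequently, the compact set $\{x\in B^n:\V(x)\geq\max_{B^n}\V-s\}$ lies in $U$ for some $s>0$. Its $\mu_p$-measure exceeds $1-\eta$ for all $p$ larger than some $p_0$. For $1\leq p\leq p_0$ the densities of the $\mu_p$ are uniformly bounded, so it suffices to add a compact subset of $U\cap B^n$ of almost full Lebesgue measure.
\end{proof}

\begin{prop}\label{local}
There are $c,\delta_0>0$, depending only on $d$ and $n$, with the following property. If $K$ is in normal position, $\delta(K)<\delta_0$, $|z|\leq2$ and $1\leq p<\infty$, then
\[
M^p_n(K)\geq(1+c\|f\|^2)M^p_n(B),\qquad M^p_z(K)\geq(1+c\|f\|^2)M^p_o(B).
\]
\end{prop}

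\begin{proof}
By approximation, we may assume that $\rho$ is smooth. We apply $\Psi$ to tuples point by point. Since $\Psi$ preserves measure, H\"older's inequality and the $O(d)$-invariance of $\V$ and $\mu_p$ give
\begin{equation}\label{holder}
\frac{M^p_n(K)}{M^p_n(B)}=\left(\frac{\int_{B^n}\V(\Psi x)^p\,dx}{\int_{B^n}\V(x)^p\,dx}\right)^{1/p}\geq\frac{\iint\V(\Psi_gx)\,dg\,d\mu_p(x)}{\int\V\,d\mu_p}.
\end{equation}
By Chebyshev's integral inequality, $\int\V\,d\mu_1\leq\int\V\,d\mu_p\leq\kappa_d$.

Fix $\eta>0$ and take $U_0$ from Lemma~\ref{tight}. If $\eps$ is small in terms of $\eta$, then $\V(\Psi_gx)=W_x(\Psi_gx)$ for all $x\in U_0$ and all $g$. For the other $x$, we use Lemma~\ref{semiconvex} and the bound $\int|\Psi_gx-x|^2dg\leq n\|X\|^2$. This yields
\begin{equation}\label{freeze}
\iint\V(\Psi_gx)\,dg\,d\mu_p\geq\iint W_x(\Psi_gx)\,dg\,d\mu_p-O(\eta\|f\|^2).
\end{equation}

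We evaluate the last integral facet by facet. Let $y=(y_1,\dots,y_d)\in B^d$ have determinant $D(y)\neq0$, and let $H$ be the affine hull of the $y_i$. Let $H_+$ be the open half-space bounded by $H$ that contains $o$, and let $H_-$ be the other one. Denote by $w_\pm(y)$ the integral of the density of $\mu_p$ at $(y,x_{d+1},\dots,x_n)$ over $x_{d+1},\dots,x_n\in B\cap H_\pm$. Reflection in $H$ maps $B\cap H_-$ into $B\cap H_+$, fixes the $y_i$ and preserves volume. Therefore
\[
w:=\frac1{d!}\binom nd(w_+-w_-)\geq0,\qquad\int_{B^d}w\leq\binom nd .
\]
The oriented determinant of a facet is positive exactly when the polytope lies on the same side of it as $o$. Hence $\int\V\,d\mu_p=\int|D|\,w$, and likewise
\[
\iint W_x(\Psi_gx)\,dg\,d\mu_p=\int_{B^d}w(y)\,\sgn D(y)\int D(\Psi_gy)\,dg\,dy .
\]
By H\"older's inequality, $\int|D|^3w\geq(\int|D|w)^3/(\int w)^2\gg1$. So Lemma~\ref{det} and \eqref{freeze} show that the numerator on the right of \eqref{holder} is at least
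\[
\int\V\,d\mu_p+(c_2-C_2\eta-C_2\sqrt\eps)\|f\|^2,
\]
where $c_2,C_2>0$ depend only on $d$ and $n$. Choosing first $\eta$ and then $\delta_0$ proves the first inequality.

For the second, let $\nu_p$ be the probability measure on $B^d$ with density proportional to $|D|^{p-1}$. The argument of \eqref{holder}, followed directly by Lemma~\ref{det}, gives
\[
\frac{M^p_z(K)}{M^p_o(B)}\geq1+\frac{c_1\int|D|^3d\nu_p-C_1(\sqrt\eps+|z|)}{\int|D|\,d\nu_p}\,\|f\|^2 .
\]
Since $\int|D|^3d\nu_p\geq\int|D|^3d\nu_1$ and $|D|\leq1$, this settles the case $|z|\leq r_0$, for some $r_0>0$ depending on $d$.

Finally, $M^p_z(B)/M^p_o(B)$ is continuous on the compact set given by $r_0\leq|z|\leq2$ and $p\in[1,\infty]$. It exceeds $1$ for finite $p$ by Theorem~\ref{classical}. It also does so for $p=\infty$, because $\det(e_1-z,\dots,e_d-z)=1-\sum_i\la z,e_i\ra$ for every positive orthonormal basis $(e_i)$. Hence it is at least $1+c_3$, with $c_3>0$ depending on $d$. As $\|X\|_\infty\ll\eps$, we have $M^p_z(K)\geq M^p_z(B)-O(\eps)$ uniformly in $p$. Since $M^p_o(B)\geq M^1_o(B)$, the remaining case follows for small $\delta_0$.
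\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $1\leq p<\infty$. If $\delta(K)<\delta_0$, we apply Proposition~\ref{local} and Lemma~\ref{position}; for $M^p_z$ we take the constants belonging to $n=d+1$.

Otherwise we argue as in \cite{AB}. We may assume that $z=o$. Choose a sequence of Steiner symmetrisations, in hyperplanes through $o$, that takes $K$ to a ball in the limit. Perform each one continuously, by multiplying the heights of the midpoints of the chords by a factor $t$ that decreases from $1$ to $0$. The intermediate bodies are convex and contain $o$. By \eqref{shadow}, $\E^p_n$ and $\E^p_o$ are even convex functions of $t\in[-1,1]$, so they do not increase during this process. By continuity we meet a body $L$ with $\delta(L)=\delta_0/2$. The estimate for $L$ implies the one for $K$, since $\omega(K)$ is bounded in terms of $d$.

The case $p=\infty$ follows by taking limits. If $0<p<1$, then $s^p-ps$ is increasing on $[0,1]$. As $0\leq\zeta_K\leq1$, inequality \eqref{dominance} gives, in either model,
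\[
\E^p(K)-\E^p(B)\geq p\,(\E^1(K)-\E^1(B))\geq p\,c\,\omega(K).
\]
It remains to note that $\E^p(B)\leq1$ and $(1+pa)^{1/p}\geq1+a$ for $a\geq0$.

We turn to optimality, and allow constants to depend on $p<\infty$. Let $K$ be $o$-symmetric and close to $B$, with $V(K)=\kappa_d$ and $f=\rho^d-1$. We claim that
\begin{equation}\label{upper}
\E^p_n(K)-\E^p_n(B)\ll\|f\|^2,\qquad\E^p_*(K)-\E^p_*(B)\ll\|f\|^2.
\end{equation}
Write $\mathbf 1_K=\mathbf 1_B+\chi$ and expand the integral over $K^n$. The terms with at least two factors $\chi$ are $O((\int|\chi|)^2)=O(\|f\|^2)$. The linear terms are multiples of $\int\chi\Phi$, where $\Phi(y)=\int_{B^{n-1}}\V(y,x)^pdx$ is a radial function. For $\xi\in S$,
\[
\Phi(r\xi)=r^{d(n-1+p)}\int_{(B/r)^{n-1}}\V(\xi,x)^pdx=\Phi(\xi)+O(|r-1|).
\]
Since $\int\chi=0$, we get $\int\chi\Phi\ll\int|\chi(y)|\,\bigl||y|-1\bigr|\,dy\ll\|f\|^2$. The same argument applies to $\E^p_*$, where $\Phi(y)$ is a multiple of $|y|^p$. This proves \eqref{upper}.

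Now remove two opposite caps of height $t$ from $B$. A linear map within $O(t^{(d+1)/2})$ of the identity puts the resulting body in normal position. There, $\eps\gg t$ and $\|f\|^2\ll t^{(d+3)/2}$ for small $t$. By Lemma~\ref{position}, $\delta(K)\gg t$, so \eqref{upper} shows that the exponent $(d+3)/2$ is optimal.

Next take $\rho^d=1+tQ$, where $Q\neq0$ is a spherical harmonic of degree four. For small $t$ this defines a convex body $K$ with $\|f\|^2\ll t^2$. An ellipsoid $E$ realising $\alpha(K)$ satisfies $V(E\triangle B)\ll t$. Comparing moments, we see that $E$ is the image of $B$ under an affine map within $O(t)$ of the identity. So $\rho_E^d$ is within $O(t^2)$ of a polynomial of degree two, and
\[
\alpha(K)=\int|\rho^d-\rho_E^d|\,d\sigma\gg\Bigl|\int(\rho^d-\rho_E^d)\,Q\,d\sigma\Bigr|\gg t.
\]
Hence the exponent $2$ is optimal as well.
\end{proof}

\section{Stability of the maximum inequalities near the simplex}\label{maximum}

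In this section constants may depend on $d$, $n$ and $p$. We write $\Av$ and $\Cov$ for the mean and the covariance with respect to a uniform distribution.

A function on a simplex is {\em Schur-convex} if it is symmetric in the barycentric coordinates, and does not increase when two of them are moved towards each other with their sum fixed. Symmetric convex functions have this property. On points with decreasingly ordered coordinates, a Schur-convex function is non-decreasing in the partial sums of the coordinates \cite{MO}. We also use Harris's inequality \cite{Har}: two bounded, coordinatewise non-decreasing functions on a cube have non-negative covariance.

\begin{lemma}\label{cov}
Let $\Phi$ be a continuous, non-constant, Schur-convex function on a simplex $F=[e_1,\dots,e_d]$. There is $c>0$ such that
\[
\Cov_F(\Phi,h)\geq c\Av_Fh
\]
for every continuous convex $h\geq0$ on $F$ that vanishes at the centroid.
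\end{lemma}

\begin{proof}
Averaging $h$ over the permutations of the vertices changes neither side, so we may assume that $h$ is symmetric. Put $b_k=(e_1+\dots+e_k)/k$. For $s\in[0,1]^{d-1}$ with increasing rearrangement $s_{(1)}\leq\dots\leq s_{(d-1)}$, let
\[
x(s)=b_d+\sum_{k=1}^{d-1}s_{(k)}(b_k-b_{k+1}).
\]
If $s$ is uniform in the cube, then $x(s)$ is uniform in $[b_1,\dots,b_d]$, the part of $F$ where the coordinates are decreasingly ordered. The coordinates of $b_k-b_{k+1}$ have non-negative partial sums. We may therefore regard $\Phi$ and $h$ as symmetric, coordinatewise non-decreasing functions on the cube.

Let $\bar\Phi(t)$ and $\bar h(t)$ be their averages over the slice $s_1=t$. Harris's inequality on each slice gives
\[
\Cov(\Phi,h)\geq\Cov(\bar\Phi,\bar h)=\int_0^1A(t)\,d\bar h(t),\qquad A(t)=\int_t^1(\bar\Phi-\Av\Phi).
\]
If $\bar\Phi$ were constant, then by monotonicity $\Phi$ would not depend on $s_1$, and by symmetry it would be constant. So $A$ is concave, vanishes at $0$ and $1$, and is not identically zero. Hence $A(t)\geq c_0t(1-t)$ for some $c_0>0$.

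Every continuous non-decreasing function $\phi$ on $[0,1]$ satisfies
\[
\Av|\phi-\Av\phi|\leq\iint|\phi(s)-\phi(t)|\,ds\,dt=2\int_0^1t(1-t)\,d\phi(t).
\]
Let $\Av_i$ denote averaging in $s_i$. Averaging out the variables one at a time, and using symmetry, we get
\[
\Av|h-\Av h|\leq\sum_i\Av|h-\Av_ih|\leq2(d-1)\int_0^1t(1-t)\,d\bar h(t).
\]
Finally, $x(s/2)=(x(s)+b_d)/2$, so $h(s/2)\leq h(s)/2$ by convexity. The mean of $h$ on $[0,\frac12]^{d-1}$ is therefore at most $\frac12\Av h$, whence $\Av|h-\Av h|\geq2^{-d}\Av h$. Combining these estimates proves the lemma.
\end{proof}

Let $N$ be the number of random points, so that $N=n$ for $\E^p_n$ and $N=d$ for $\E^p_*$. For independent uniform points $x_2,\dots,x_N$ of $T$, let $\zeta(y)$ be $V([y,x_2,\dots,x_n])$ in the first case and $V([o,y,x_2,\dots,x_d])$ in the second. From now on, $\Phi(y)$ is the mean of $\zeta(y)^p$. It is continuous and invariant under the symmetries of $T$.

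\begin{lemma}\label{schur}
On each facet of $T$, the function $\Phi$ is Schur-convex and not constant.
\end{lemma}

\begin{proof}
Let $v$ be a unit vector parallel to an edge of the facet. Then $T$ is symmetric in $v^\perp$. Fix $y\in v^\perp$, $r>0$, and the projections of $x_2,\dots,x_N$ to $v^\perp$. The vector $t$ of their heights then ranges over an $o$-symmetric box. By \eqref{shadow}, the pairs $(s,t)$ with $\zeta(y+sv)\leq r$ form an $o$-symmetric convex set. By Brunn's theorem, the volume of its section at $s$ is an even function of $s$, non-increasing in $|s|$. Hence $\zeta(y+sv)$ is stochastically non-decreasing in $|s|$, which proves Schur-convexity.

Along the edge itself, $\zeta$ is convex for every choice of the $x_i$. It is not affine if the other points of the hull lie in $v^\perp$ and span it affinely, and this persists for nearby choices of the $x_i$. So $\zeta$ has a strictly larger mean at an endpoint than at the midpoint. As the two distributions are stochastically ordered, their $p$th moments differ too.
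\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainmax}]
We first compute the first variation at $T$. Let $K\subset T$ be a convex body containing $o$ in its interior, with gauge function $\|\cdot\|_K$. Put
\[
h=\|\cdot\|_K-1\ \text{ on }\partial T,\qquad\eps=\max h,\qquad m=V(T\setminus K).
\]
The function $h$ is non-negative, and convex on each facet. Below, averages are taken over $\partial T$, and error terms are uniform in $K$ as $\eps\to0$. Integration along rays gives
\[
m=(d+o(1))\Av h,\qquad\int_{T\setminus K}\Phi=d\Av(\Phi h)+o(m).
\]
By inclusion--exclusion,
\begin{equation}\label{inclexcl}
(1-m)^{N+p}\,\E^p(K)=\E^p(T)-N\int_{T\setminus K}\Phi+o(m).
\end{equation}
For $\E^p_*$, we must check that moving the fixed vertex from $o$ to the centroid $z$ of $K$ costs only $o(m)$. We have $|z|\ll m$, so $\Phi$ changes uniformly by $o(1)$. Moreover, $\E^p_z(T)$ is the integral of a fixed continuous function over the translated polytope $(T-z)^d$, so it is continuously differentiable in $z$. By symmetry its gradient at $o$ vanishes, and thus $\E^p_z(T)=\E^p_o(T)+o(m)$.

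Applying \eqref{inclexcl} to $K=T/(1+\eps)$ shows that $(N+p)\E^p(T)=N\Av\Phi$. Hence, in general,
\begin{equation}\label{firstvar}
\E^p(K)=\E^p(T)-Nd\,\Cov(\Phi,h)+o(m).
\end{equation}
Since $\Phi$ has the same mean on all facets, $\Cov(\Phi,h)$ is the average of $\Cov_F(\Phi,h)$ over the facets $F$.

Now let $\delta_{\rm BM}(K,T)=1+\delta$. After an affine map, $T$ is a simplex of least volume containing $K$. Then $V(K)\geq(1+\delta)^{-d}$, so $m\leq d\delta$. By a theorem of Klee \cite{Kle}, the centroid of each facet of a circumscribed simplex of least volume belongs to the body. Thus $o$ is interior to $K$, and $h$ vanishes at the centroids of the facets.

We have $T/(1+\eps)\subset K\subset T$, so $\delta\leq\eps$. Also, $T/(1+\eps)$ contains a boundary point of $K$. If $r$ is the inradius of $T$, the ball of radius $r\eps/(1+\eps)$ about this point lies in $T$, and at least half of it lies outside $K$. Hence $m\gg(\eps/(1+\eps))^d$. It follows that $\eps\to0$ as $\delta\to0$, and that $m\gg\delta^d$. By Lemmas~\ref{cov} and~\ref{schur}, $\Cov(\Phi,h)\geq cm$ for some $c>0$. So \eqref{firstvar} gives \eqref{maxbound} for small $\delta$.

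The affine classes of convex bodies form a compact space on which $\E^p$ is continuous. If the simplices are the only maximisers, then $\E^p(T)-\E^p(K)$ has a positive lower bound for $\delta\geq\delta_1$. As $\delta$ is bounded, \eqref{maxbound} extends to all $K$.

For optimality, let $\lambda_0,\dots,\lambda_d$ be the barycentric coordinates of $T$, and let $K=\{x\in T:\lambda_0\leq1-t\}$ with $t$ small. Then $m=t^d$, so $\E^p(T)-\E^p(K)\ll t^d$ by \eqref{firstvar}. The homothety
\[
(\lambda_0,\dots,\lambda_d)\mapsto\frac{(1-t-\lambda_0,\,1-\lambda_1,\dots,1-\lambda_d)}{d-t}
\]
has ratio $-1/(d-t)$ and maps $K$ into itself. Take a simplex $T'\subset K$ such that a translate of $(1+\delta)T'$ contains $K$. Then a translate of $(d-t)(1+\delta)T'$ contains $-T'$. This forces $(d-t)(1+\delta)\geq d$, and hence $\delta\geq t/d$.
\end{proof}

\section{Stability of the centroid and projection inequalities}\label{petty}

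The centroid body $\Gamma K$ has support function $V(K)^{-1}\int_K|\la\cdot,x\ra|\,dx$. The polar projection body $\Pi^*K$ has radial function $1/V_{d-1}(K|\xi^\perp)$, where $K|\xi^\perp$ is the orthogonal projection of $K$.

\begin{coro}
There is $c>0$, depending only on $d$, such that every convex body $K\subset\R^d$ containing $o$ satisfies
\begin{align*}
\frac{V(\Gamma K)}{V(K)}&\geq(1+c\,\omega(K))\,\frac{V(\Gamma B)}{V(B)},\\
V(K)^{d-1}V(\Pi^*K)&\leq(1-c\,\alpha(K)^2)\,V(B)^{d-1}V(\Pi^*B).
\end{align*}
All exponents are optimal.
\end{coro}

\begin{proof}
The first inequality and its optimality follow from Theorem~\ref{main} and Petty's formula $V(\Gamma K)=2^dV(K)\E^1_o(K)$.

For the second, we follow the classical passage between the two inequalities (see \cite{Lut}), keeping track of the deficits. Put $L=\Pi^*K$. By Fubini's theorem, the first mixed volume of $K$ and $\Gamma L$ is
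\[
V_1(K,\Gamma L)=\frac2{d\,V(L)}\int_L\|x\|_L\,dx=\frac2{d+1}.
\]
Let $\beta$ be the minimum of $V(K\triangle K')/V(K)$ over the positive homothets $K'$ of $\Gamma L$ with $V(K')=V(K)$. The quantitative anisotropic isoperimetric inequality of Figalli, Maggi and Pratelli \cite{FMP} gives
\[
V_1(K,\Gamma L)^d\geq(1+c\beta^2)V(K)^{d-1}V(\Gamma L).
\]
We apply the first inequality to $L$. Since both steps are equalities for $K=B$, we obtain
\[
V(B)^{d-1}V(\Pi^*B)\geq(1+c\beta^2)(1+c\,\alpha(L)^2)\,V(K)^{d-1}V(\Pi^*K).
\]

As $\alpha(K)\leq\beta+\alpha(\Gamma L)$, it remains to check that $\alpha(\Gamma L)\ll\alpha(L)$ when $\alpha(L)$ is small. Since $L$ is $o$-symmetric, the Brunn--Minkowski inequality shows that some centred ellipsoid realises $\alpha(L)$. After a linear map, this ellipsoid is $B$. Then $L\subset2B$, so the support functions of $\Gamma L$ and $\Gamma B$ differ by $O(\alpha(L))$ on $S$, as required.

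Along the family $\rho^d=1+tQ$ of Section~\ref{minimum}, the product $V(K)^{d-1}V(\Pi^*K)$ is smooth in $t$ and maximal at $t=0$, while $\alpha(K)\gg|t|$. So the exponent $2$ is optimal.
\end{proof}

\end{document}
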